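\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\df}{\mathit{df}}
\newcommand{\cT}{\mathcal T}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator*{\argmin}{arg\,min}

\title{Unbiased estimation of the degrees of freedom of rank-regularized estimators: existence and optimal moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

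\begin{document}
\maketitle

\begin{abstract}
The known formulas for the degrees of freedom of singular value hard thresholding and related estimators involve a density that depends on the unknown signal, so they do not provide an unbiased risk estimate. We determine when such an estimate exists. We first compute the degrees of freedom of all spectral estimators whose shrinkage functions have bounded variation, which covers every lower semicontinuous spectral penalty. If the $m\times n$ signal is unrestricted, an unbiased estimate exists exactly when the shrinkage functions are absolutely continuous. If the signal is known to be rank deficient, an unbiased estimate always exists. For the rank and bridge penalties, it can have a finite $p$th moment if and only if $p<6/5$. This exponent is the same for all dimensions, all thresholds and all rank bounds $1\le r<\min(m,n)$.
\end{abstract}

\section{Introduction}

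Consider the additive Gaussian model
\begin{equation}\label{model}
Y=M+Z_0,\qquad Y\in\R^{m\times n},\quad m\ge n,
\end{equation}
where $Z_0$ has independent centered normal entries of known variance, which we scale to one. The risk of an estimator $\hat M$ is
\[
\E_M\|\hat M-M\|_F^2=\E_M\|\hat M-Y\|_F^2-mn+2\,\df_M,\qquad
\df_M=\sum_{ij}\mathrm{Cov}_M(\hat M_{ij},Y_{ij}).
\]
Estimating the risk without bias is therefore the same as estimating the degrees of freedom $\df_M$ without bias. Under weak differentiability and integrability, Stein's lemma \cite{stein} shows that the divergence of $\hat M$ is such an estimate. This gives Stein's unbiased risk estimate (SURE).

For low rank problems one usually shrinks the singular values of $Y$. Cand\`es, Sing-Long and Trzasko \cite{candes} computed the divergence of these estimators and justified SURE for soft thresholding. Mukherjee et al.\ \cite{mukherjee} studied reduced rank regression. Hansen \cite{hansen} proved Stein's formula for the reduced rank estimator, and for continuously differentiable shrinkage functions under monotonicity conditions. Mazumder and Weng \cite{mw} treated differentiable penalties of limited concavity. They also computed $\df_M$ for the rank and bridge penalties, whose shrinkage functions jump. For these, $\df_M$ exceeds the expected divergence by a multiple of the density of the singular values at the threshold. Corrections of this kind also occur for subset selection \cite{tibshirani}, metric projections \cite{hs} and piecewise Lipschitz estimators \cite{mh}.

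The density in the correction depends on $M$, so the formula is not a statistic. Existing remedies for discontinuous estimators accept some bias \cite{score}, estimate the risk at a higher noise level \cite{olt}, or smooth the estimator, as Yang, Wang and Yang \cite{ywy} recently did for singular value hard thresholding. These works leave open whether some statistic other than the divergence is exactly unbiased. The question is delicate when $M$ has low rank, because the model is then incomplete. Our contributions are as follows.

\begin{itemize}
\item[(i)] We compute $\df_M$ for all shrinkage functions of bounded variation, and hence for every lower semicontinuous penalty (Theorem \ref{thm:formula} and Corollary \ref{cor:penalty}). This contains the degrees of freedom formulas of \cite{mw}. Absolute continuity is necessary and sufficient for Stein's formula, and also for the existence of any estimate that is unbiased for all $M$ (Theorem \ref{thm:full}).
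\item[(ii)] For every such estimator we construct a statistic that is exactly unbiased for $\df_M$ whenever $\rank M<n$ (Theorem \ref{thm:exist}).
\item[(iii)] If the shrinkage function jumps, a statistic that is unbiased merely for signals of rank at most one has an infinite moment of order $6/5$ (Theorem \ref{thm:lower}). For the rank and bridge penalties our construction has all lower moments, so the exponent is optimal (Corollary \ref{cor:sharp}).
\end{itemize}
The proofs of (i) use classical tools. The main results are (ii) and (iii).

Section \ref{sec:formula} gives the general formula, Section \ref{sec:unbiased} treats unbiased estimation, and Section \ref{sec:regression} transfers the results to multivariate regression. Section \ref{sec:conclusion} concludes. The proofs are in the appendix.

\subsection{Notations}
We write $Y=\sum_{i=1}^n\sigma_iu_iv_i'$ for the singular value decomposition. Almost surely $\sigma_1>\dots>\sigma_n>0$. The law of $Y$ is $\PP_M$, and $L_M=\exp(\langle M,Y\rangle-\|M\|_F^2/2)$ is its density with respect to $\PP_0$. The continuous density of $\sigma_i$ on $(0,\infty)$ is $\rho_{i,M}$. Put $\cM_r=\{M:\rank M\le r\}$. A statistic $T$ is \emph{unbiased on $\cM_r$} if $\E_M|T|<\infty$ and $\E_MT=\df_M$ for all $M\in\cM_r$.

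A function or measure on $\R^{m\times n}$ is \emph{invariant} if it is unchanged by left and right orthogonal multiplication. For functions of a symmetric matrix, the word refers to orthogonal conjugation. We write $\|X\|$ for the operator norm, $X\succ0$ for positive definiteness, $u+X$ for $uI+X$, and $\lesssim$ for inequality up to a constant factor.

\section{Computing the degrees of freedom of spectral estimators}\label{sec:formula}

We consider the estimators
\begin{equation}\label{est}
\hat M_f(Y)=\sum_{i=1}^nf_i(\sigma_i)u_iv_i',\qquad f_i:(0,\infty)\to\R .
\end{equation}
Throughout, we assume that the total variation of each $f_i$ on $(0,x]$ is at most $C(1+x)^C$ for some $C$. If $m=n$, we also assume $f_n(0+)=0$. The distributional derivative of $f_i$ decomposes as $f_i'(x)\,dx+\nu_i(dx)$. The singular part $\nu_i$ consists of the jumps and a possible singular continuous component. It vanishes exactly when $f_i$ agrees almost everywhere with a locally absolutely continuous function. The usual divergence expression \cite{candes,hansen} is
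\[
D_f=\sum_{i=1}^n\Big(f_i'(\sigma_i)+(m-n)\frac{f_i(\sigma_i)}{\sigma_i}\Big)+2\sum_{i\ne j}\frac{\sigma_if_i(\sigma_i)}{\sigma_i^2-\sigma_j^2}.
\]

\begin{theorem}\label{thm:formula}
For every $M$, the estimator \eqref{est} satisfies
\begin{equation}\label{formula}
\df_M=\E_MD_f+\sum_{i=1}^n\int_0^\infty\rho_{i,M}(x)\,\nu_i(dx),
\end{equation}
and all terms converge absolutely.
\end{theorem}

The proof integrates by parts against the joint density of the singular values, a classical device in multivariate analysis (see for example \cite{em}). The choice $f_i(x)=x\one(i\le K)$ gives the reduced rank estimator, with all $\nu_i=0$. For penalized estimators we obtain the following.

\begin{corollary}\label{cor:penalty}
Let $P:[0,\infty)\to[0,\infty]$ be lower semicontinuous with $P(0)=0$, and let $s(u)\in\argmin_{x\ge0}\{(x-u)^2/2+P(x)\}$. Almost surely, the unique minimizer of
\[
\tfrac12\|Y-B\|_F^2+\sum_{i=1}^nP(\sigma_i(B))
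\]
over $B\in\R^{m\times n}$ is \eqref{est} with all $f_i=s$. Formula \eqref{formula} holds for this estimator. If $s$ is locally absolutely continuous, then $\df_M=\E_MD_f$ for every $M$. Otherwise $\df_M>\E_MD_f$ for every $M$.
\end{corollary}

Corollaries 2--4 of \cite{mw} are the cases in which $s$ is Lipschitz or $P(x)=\theta x^q$ with $0\le q<1$. Corollary \ref{cor:penalty} also covers, for example, the capped $\ell_1$ penalty and the log penalty with arbitrary parameters.

\section{Unbiased estimation in additive Gaussian models}\label{sec:unbiased}

\subsection{Unrestricted signals}

Without a rank constraint, completeness leaves no alternative to the divergence.

\begin{theorem}\label{thm:full}
A statistic that is unbiased on $\cM_n=\R^{m\times n}$ exists if and only if $\nu_1=\dots=\nu_n=0$. In that case it equals $D_f$ almost everywhere.
\end{theorem}

\subsection{Low rank signals}

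On $\cM_{n-1}$ there are nontrivial unbiased estimates of zero, such as the $n\times n$ minors of $Y$. The analogous nonuniqueness for sparse vectors was observed in \cite{jung}. This freedom is enough to absorb the whole singular term of \eqref{formula}.

\begin{theorem}\label{thm:exist}
Let $n\ge2$. For every estimator \eqref{est} there is an invariant statistic $W$ such that $D_f+W$ is unbiased on $\cM_{n-1}$. If the $\nu_i$ are carried by a compact subset of $(0,\infty)$, then $W$ can be chosen so that $\E_M|W|^p<\infty$ for all $M$ and all $1\le p<6/5$.
\end{theorem}

In the compactly supported case $W$ is given explicitly by \eqref{B}, \eqref{beta}, \eqref{W} and \eqref{Wsum}. No other construction can have lighter tails in the sense of moments, even under the strongest nontrivial rank constraint.

\begin{theorem}\label{thm:lower}
Let $n\ge2$ and $f_1=\dots=f_n=f$. Suppose that $f(x_0+)\ne f(x_0-)$ for some $x_0>0$. If $T$ is unbiased on $\cM_1$, then $\E_M|T|^{6/5}=\infty$ for every $M\in\R^{m\times n}$. In particular, $T$ has infinite variance.
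\end{theorem}

Together these results settle the question for the discontinuous estimators of \cite{mw}. For $q=0$ we read $\theta x^q$ as the rank penalty $\theta\one(x\ne0)$, which gives hard thresholding at $\sqrt{2\theta}$.

\begin{corollary}\label{cor:sharp}
Let $P(x)=\theta x^q$ with $\theta>0$ and $0\le q<1$. Let $1\le r\le n$ and $p\ge1$. There is a statistic that is unbiased on $\cM_r$ and has a finite $p$th moment on $\cM_r$ if and only if
\[
r<n\qquad\text{and}\qquad p<6/5 .
\]
\end{corollary}

The exponent has a simple informal explanation. The rank constraint forces the averaged likelihood ratio to satisfy a differential equation. This equation lets us move mass along the surface where one singular value equals the threshold, until a second singular value reaches the threshold. There the mass can be spread off the surface. The resulting statistic has size $d^{-5/2}$ when two singular values are within $d$ of the threshold. That event has probability of order $d^3$, and $3/(5/2)=6/5$.

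\section{Degrees of freedom in multivariate linear regression}\label{sec:regression}

Let $Y=XM+Z_0$, where $X$ has rank $r_X\ge1$ and $U\in\R^{m\times r_X}$ is an orthonormal basis of its column space. As in \cite{mukherjee,mw}, consider the fitted values $U\hat M_f(U'Y)$, transposing $U'Y$ if $r_X<n$.

\begin{corollary}\label{cor:regression}
Theorems \ref{thm:formula}--\ref{thm:lower} and Corollary \ref{cor:sharp} hold for the degrees of freedom of these fitted values. One replaces $(m,n)$ by $(\max(r_X,n),\min(r_X,n))$, uses the singular values of $U'Y$, and places the rank bound on the coefficient matrix $M$. The uniqueness in Theorem \ref{thm:full} refers to functions of $U'Y$.
\end{corollary}

\section{Conclusion}\label{sec:conclusion}

An exactly unbiased risk estimate for singular value hard thresholding exists precisely when the signal is constrained to be rank deficient. Even then its moments stop at order $6/5$. A risk estimate with finite variance must therefore be biased, which supports the use of smoothing in practice. We do not propose the statistic of Theorem \ref{thm:exist} as a practical tuning criterion. We have not determined the best moment exponent when the singular part has no atoms, or when the jumps depend on the index $i$.

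\section{Appendix}

The proofs are arranged as follows.
\begin{itemize}
\item[1.] Appendix \ref{app:basic} proves Theorems \ref{thm:formula} and \ref{thm:full} and Corollary \ref{cor:penalty}.
\item[2.] Appendix \ref{app:lemmas} proves three lemmas for the construction.
\item[3.] Appendix \ref{app:exist} proves Theorem \ref{thm:exist}.
\item[4.] Appendix \ref{app:wishart} proves that a certain Wishart average does not vanish.
\item[5.] Appendix \ref{app:lower} proves Theorem \ref{thm:lower}.
\item[6.] Appendix \ref{app:cor} proves Corollaries \ref{cor:sharp} and \ref{cor:regression}.
\end{itemize}

\subsection{Proof of Theorems \ref{thm:formula} and \ref{thm:full} and Corollary \ref{cor:penalty}}\label{app:basic}

\begin{proof}[Proof of Theorem \ref{thm:formula}]
On $\{\sigma_1>\dots>\sigma_n>0\}$ the singular values have density $Jg_M$, where
\[
J(\sigma)=\prod_i\sigma_i^{m-n}\prod_{i<j}(\sigma_i^2-\sigma_j^2),\qquad
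g_M(\sigma)=c_0\int e^{-\|U\diag(\sigma)V'-M\|_F^2/2}\,dU\,dV .
\]
Here $U$ and $V$ are uniformly distributed orthonormal frames. The function $g_M$ is smooth and positive, and $g_M+|\nabla g_M|\lesssim e^{-|\sigma|^2/4}$. Differentiating it in $\sigma_i$ inserts the factor $-\langle u_iv_i',Y-M\rangle$. Hence
\[
\df_M=\E_M\langle\hat M_f,Y-M\rangle=-\sum_i\int f_i(\sigma_i)\,J\,\partial_ig_M\,d\sigma .
\]
Integrate the $i$th term by parts in $\sigma_i$. There are no boundary terms, because $J$ vanishes when two singular values coincide and $f_nJ\to0$ as $\sigma_n\downarrow0$. The term becomes
\[
\int\rho_{i,M}(x)\big(f_i'(x)\,dx+\nu_i(dx)\big)+\int f_i(\sigma_i)\,g_M\,\partial_iJ\,d\sigma .
\]
Both integrals converge absolutely, since $J$ is a polynomial. Finally,
\[
\frac{\partial_iJ}{J}=\frac{m-n}{\sigma_i}+\sum_{j\ne i}\frac{2\sigma_i}{\sigma_i^2-\sigma_j^2}.\qedhere
\]
\end{proof}

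Let $\mu_{i,x}$ be the invariant measure on $\{Y:\sigma_i=x\}$ under which the other singular values have density $Jg_0$. Then $\rho_{i,M}(x)=\int L_M\,d\mu_{i,x}>0$. Also $\int e^{j\|Y\|_F}d\mu_{i,x}\le C_je^{-x^2/4}$ for every $j$. Put $\mu=\sum_i\int\mu_{i,x}\,\nu_i(dx)$. By Theorem \ref{thm:formula}, a statistic $T$ is unbiased on $\cM_r$ exactly when
\begin{equation}\label{laplace}
\int e^{\langle M,Y\rangle}\,d\big((T-D_f)\PP_0-\mu\big)=0\qquad\text{for all }M\in\cM_r,
\end{equation}
with absolute convergence.

\begin{proof}[Proof of Theorem \ref{thm:full}]
If all $\nu_i$ vanish, then $D_f$ is unbiased. Conversely, if \eqref{laplace} holds for all $M$, uniqueness of Laplace transforms gives $(T-D_f)\PP_0=\mu$. Since $\mu$ is singular, both sides vanish. Let $N_i$ be a Lebesgue null set carrying $\nu_i$. For $j\ne i$, the measure $\mu_{j,x}$ gives no mass to $\{\sigma_i\in N_i\}$. The $\sigma_i$-marginal of $\mu$, restricted to $N_i$, is therefore $\rho_{i,0}\nu_i$. Hence $\nu_i=0$.
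\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:penalty}]
The scalar minimum is attained. Comparing the objective at minimizers for two values of $u$ shows that every selection $s$ is nondecreasing. The minimizer is thus unique for all but countably many $u$. Comparison with $x=0$ gives $0\le s(u)\le2u$, so our assumptions on $f_i$ hold.

Von Neumann's inequality gives $\|Y-B\|_F^2\ge\sum_i(\sigma_i(Y)-\sigma_i(B))^2$. Equality holds only if $Y$ and $B$ have a common ordered singular value decomposition. This identifies the minimizer. The last assertions follow from \eqref{formula}, because $\nu_i\ge0$ and $\rho_{i,M}>0$.
\end{proof}

\subsection{Three useful lemmas}\label{app:lemmas}

From now on $k=n-1\ge1$ and $\alpha=(m-n-1)/2\ge-1/2$. For a symmetric matrix $A$ of any size, including a scalar, put
\[
w(A)=\det(A)^\alpha e^{-\tr A/2}\,\one(A\succ0).
\]
We regard invariant functions of $Y$ as functions of $S=Y'Y$, whose eigenvalues are $\lambda_j=\sigma_j^2$. Let $S_{(j)}$ be the $k\times k$ diagonal matrix of the eigenvalues other than $\lambda_j$.

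Under $\PP_0$ the eigenvalue density is proportional to $\prod_jw(\lambda_j)\prod_{i<j}|\lambda_i-\lambda_j|$. Lebesgue measure on symmetric matrices has the same Vandermonde factor in eigenvalue coordinates. So there is $c_1>0$ such that, for $H(u,A)$ invariant in the $k\times k$ matrix $A$,
\begin{equation}\label{weyl}
\E_0\sum_jH(\lambda_j,S_{(j)})=c_1\int_0^\infty\!\!\int H(u,A)\,w(u)\,w(A)\,|\det(A-u)|\,dA\,du .
\end{equation}
Fix $i$ and $x>0$, and put $c=x^2$. Let $\Omega_i$ be the set of invertible symmetric $k\times k$ matrices with exactly $i-1$ positive eigenvalues. For invariant $\Phi$ we have in the same way
\begin{equation}\label{mu}
\int\Phi\,d\mu_{i,x}=2c_1x\,w(c)\int a(X)\,\Phi\big(c\oplus(c+X)\big)\,dX,\qquad
a(X)=|\det X|\,w(c+X)\,\one(X\in\Omega_i).
\end{equation}

Write $[S]_k$ for the leading $k\times k$ block of $S$. Let $\cP$ be the space of functions
\begin{equation}\label{class}
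\Phi(S)=\int_{O(n)}\psi\big([OSO']_k\big)\,dO,
\end{equation}
where $\psi$ is an invariant polynomial and $dO$ is Haar probability measure.

On invertible symmetric $k\times k$ matrices $X$, define $\partial=\big(\frac{1+\delta_{ab}}2\frac{\partial}{\partial X_{ab}}\big)_{a,b}$ and
\[
\cE=\tr\partial,\qquad h=\tr X^{-1},\qquad
\cT\varphi=\det(X)\,|\det X|^{-1/2}\det(\partial)\big(|\det X|^{1/2}\varphi\big).
\]
On each $\Omega_i$ we have $\cT=\pm|\det X|^{1/2}\det(\partial)|\det X|^{1/2}$. Consequently the formal adjoint of $\cT$ is $(-1)^k\cT$, and
\begin{equation}\label{comm}
\cE\cT-\cT\cE=\tfrac12(h\cT+\cT h).
\end{equation}

The zonal polynomials $C_\kappa$, indexed by partitions with at most $k$ parts, form a basis of the invariant polynomials. Write $(z)_\kappa=\prod_l(z-(l-1)/2)_{\kappa_l}$, with rising factorials on the right. We use four known facts.
\begin{itemize}
\item[(F1)] $\displaystyle\int_{O(k+j)}C_\kappa\big([O(X\oplus0_j)O']_k\big)\,dO=\frac{(k/2)_\kappa}{((k+j)/2)_\kappa}\,C_\kappa(X)$. This follows from the product formula \cite[Theorem 7.2.5]{muirhead} and the value of $C_\kappa(I)$.
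\item[(F2)] $\cE C_\kappa$ is a linear combination of the $C_{\kappa'}$, where $\kappa'$ is obtained by reducing one part of $\kappa$ by one \cite[Section 7.5]{muirhead}.
\item[(F3)] $\cT C_\kappa=t_\kappa C_\kappa$, where $t_\kappa=\prod_{l=1}^k\big(\kappa_l+(k+1-l)/2\big)$. This is the Cayley--Capelli identity \cite[Chapter VII]{fk} on $X\succ0$. It extends to all invertible $X$ because $\cT$ has rational coefficients.
\item[(F4)] Each minor of $\partial$, applied to $\det(X)^s$, gives $\det(X)^{s-1}$ times a polynomial in $(s,X)$ \cite[Theorem 2.2]{css}.
\end{itemize}

The first lemma is the differential equation imposed by the rank constraint. For $n=2$ it is an Euler--Poisson--Darboux equation.

\begin{lemma}\label{lem:transport}
Let $\Phi\in\cP$ and $H(u,A)=\Phi(u\oplus A)$. Let $\cT$ and $h$ act in the variable $X=A-u$. Then, with $\partial_u$ taken at fixed $A$,
\[
\partial_u(\cT H)=-\tfrac14(h\cT+\cT h)H .
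\]
\end{lemma}

\begin{proof}
Put $G(u,X)=H(u,u+X)$. By (F1), $G(u,\cdot)=\mathcal N[\psi(u+\cdot)]$, where $\mathcal NC_\kappa=n_\kappa C_\kappa$ and $n_\kappa=(k/2)_\kappa/((k+1)/2)_\kappa$. Hence $\partial_uG=\mathcal N\cE\mathcal N^{-1}G$.

Suppose that $\kappa'$ is obtained by reducing $\kappa_l$, and put $\ell=\kappa_l+(k+1-l)/2$. Then
\[
\frac{n_{\kappa'}}{n_\kappa}=\frac{\ell-1/2}{\ell-1},\qquad
\frac{t_{\kappa'}}{t_\kappa}=\frac{\ell-1}{\ell},\qquad\text{so}\qquad
t_{\kappa'}\frac{n_{\kappa'}}{n_\kappa}=\frac{t_\kappa+t_{\kappa'}}2 .
\]
By (F2) and (F3), this gives $\cT\partial_uG=\frac12(\cT\cE+\cE\cT)G$. Differentiating at fixed $A$ amounts to applying $\partial_u-\cE$ at fixed $X$. Thus $\partial_u(\cT H)=\frac12(\cT\cE-\cE\cT)G$, and \eqref{comm} completes the proof.
\end{proof}

Next we invert the adjoint of $\cT$ on the function $a$ of \eqref{mu}. Let $c_2$ be the constant that makes $c_2\det(I_2+\Xi'\Xi)^{-(k+2)/2}$ a probability density on $\R^{k\times2}$. For $y\in\R^{k\times2}$ put $Z=I_2+y'X^{-1}y$, and define
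\begin{equation}\label{B}
B(X)=c_2e^c\,\frac{\one(X\in\Omega_i)}{|\det X|}\int_{Z\succ0}\det(Z+c\,y'X^{-2}y)^{1/2}\det(Z)^\alpha e^{-c\tr Z/2-\|y\|_F^2/2}\,dy .
\end{equation}

\begin{lemma}\label{lem:inverse}
Let $b(X)=w(c+X)\det(c+X)B(X)$ and $t_0=\prod_{l=1}^k(l/2)$. For every invariant polynomial $F$,
\[
\int b\,\cT F\,dX=t_0\int aF\,dX .
\]
\end{lemma}

\begin{proof}
A uniformly distributed $k$-plane in $\R^{k+2}$ is the column span of $\binom{I_k}{\Xi'}$, where $\Xi$ has the matrix Cauchy density just defined. With $R=(I_k+\Xi\Xi')^{1/2}$, the columns of $\binom{I_k}{\Xi'}R^{-1}$ are orthonormal. So (F1) with $j=2$ and (F3) give
\[
\E\,(\cT F)(R^{-1}XR^{-1})=t_0F(X).
\]
Multiply by $a(X)$ and integrate. The map $X\mapsto RXR$ has Jacobian $\det(R)^{k+1}$ and preserves $\Omega_i$. We obtain the asserted identity with $b(X)$ replaced by
\begin{equation}\label{b0}
c_2\,\one(X\in\Omega_i)\,|\det X|\int\det(I_2+\Xi'\Xi)^{1/2}\,w(c+RXR)\,d\Xi .
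\end{equation}
It remains to evaluate \eqref{b0}. We have
\[
c+RXR=R\big(c+X-c\,\Xi(I_2+\Xi'\Xi)^{-1}\Xi'\big)R .
\]
By Schur complements, this matrix is positive definite if and only if $c+X\succ0$ and $Z:=I_2+\Xi'X(c+X)^{-1}\Xi\succ0$. Its determinant is then $\det(c+X)\det Z$. Its trace is $\tr(c+X)+\tr\Xi'X\Xi$.

Now substitute $\Xi=(c+X)^{1/2}X^{-1}y$. Then $Z=I_2+y'X^{-1}y$, and
\[
d\Xi=\frac{\det(c+X)}{(\det X)^2}\,dy,\qquad
\Xi'X\Xi=c(Z-I_2)+y'y,\qquad I_2+\Xi'\Xi=Z+c\,y'X^{-2}y .
\]
Thus \eqref{b0} equals $b(X)$.
\end{proof}

Let $d_1\le\dots\le d_k$ be the absolute values of the eigenvalues of $X$. Put
\[
\delta(X)=(1+\tr X^{-2})^{-1/2},\qquad Q(X)=d_1|\det X|^{-3/2}.
\]
Note that $\delta\le\min(1,d_1)\le\sqrt{k+1}\,\delta$.

For a smooth function $\varphi$ on the invertible symmetric matrices, write $\varphi\in\cS(V)$ if every derivative of $g\mapsto\varphi(gXg')$ at $g=I_k$ is bounded by $C(1+\|X\|)^CV(X)$. This includes the derivative of order zero, and $C$ may depend on the order. Here and in Appendix \ref{app:exist}, constants are uniform for $c$ in a compact subset of $(0,\infty)$ and $c<u\le c+1$.

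The following rules come from the product and chain rules.
\begin{itemize}
\item $\cS(V_1)\,\cS(V_2)\subset\cS(V_1V_2)$.
\item Each of $|\det X|^s$, $\delta^s$ and $e^{-\tr X/2}$ belongs to the class that it defines.
\item The entries of $X^{-1}$, and hence $h$, belong to $\cS(1/\delta)$.
\item If $\varphi\in\cS(V)$, then $\cE\varphi\in\cS(V/\delta)$. Indeed, $\cE$ differentiates in the direction $I=\xi X+X\xi'$ with $\xi=X^{-1}/2$.
\end{itemize}

\begin{lemma}\label{lem:bounds}
{\rm(a)} $B\in\cS(Q)$.

{\rm(b)} If $V$ and $\varphi\in\cS(V)$ are invariant and $A=u+X\succ0$, then
\[
\big|\cT\big(\det(A)^{\alpha+1}\varphi\big)\big|\lesssim\det(A)^\alpha(1+\|X\|)^C\,V(X).
\]
\end{lemma}

\begin{proof}
(a) In the integral for $B(gXg')$, replace $y$ by $gy$. The Jacobian cancels the change in $|\det X|^{-1}$, and $Z$ no longer depends on $g$. The only factors that depend on $g$ are
\[
\det\big(Z+c\,y'X^{-1}(g'g)^{-1}X^{-1}y\big)^{1/2}\qquad\text{and}\qquad e^{-\|gy\|_F^2/2}.
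\]
Let $g$ be near $I$. Since $Z\succ0$, each derivative of the first factor is at most a constant times $\det(Z+c\,y'X^{-2}y)^{1/2}$. Each derivative of the second is $O(e^{-\|y\|_F^2/3})$.

The matrix
\[
\begin{pmatrix}X&\sqrt c\,y\\ \sqrt c\,y'&c(Z-I_2)\end{pmatrix}
\]
has rank $k$, and the product of its nonzero eigenvalues is $\det(X)\det(I_2+c\,y'X^{-2}y)$. This product is at most the $k$th power of its norm in absolute value. Therefore
\[
\det(Z+c\,y'X^{-2}y)\le(1+\tr Z)^2\det(I_2+c\,y'X^{-2}y)\lesssim\frac{\big((1+\|X\|)(1+\|y\|_F)(1+\tr Z)\big)^C}{|\det X|}.
\]
Also $\det(Z)^\alpha\le\det(Z)^{-1/2}(1+\tr Z)^{2\alpha+1}$. It is therefore enough to prove
\begin{equation}\label{gain}
\int_{Z\succ0}\det(Z)^{-1/2}e^{-c\tr Z/4-\|y\|_F^2/4}\,dy\lesssim d_1 .
\end{equation}

Put $K=y'X^{-1}y$. In \eqref{gain}, multiply the columns of $y$ by $s_1,s_2\in[1,2]$ and average over $(s_1,s_2)$. The matrix $Z$ becomes $Z_s=I_2+\diag(s)K\diag(s)$. When $Z_s\succ0$, we have $\tr Z_s\ge|K_{11}|+|K_{22}|-2$. Moreover,
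\[
\det Z_s=(1+s_1^2K_{11})(1+s_2^2\tilde K),
\]
where $\tilde K$ does not depend on $s_2$. Since $\sup_{v\in\R}\int_1^2|1+s^2v|^{-1/2}ds<\infty$, we may integrate first in $s_2$ and then in $s_1$. This bounds the left side of \eqref{gain} by a constant times
\[
\Big(\int_{\R^k}e^{-c|v'X^{-1}v|/4-|v|^2/4}\,dv\Big)^2 .
\]
Diagonalize $X$ and integrate first in the coordinate that belongs to $d_1$. Because $\sup_{z\in\R}\int_\R e^{-c|s^2+z|/4}ds<\infty$, the integral in parentheses is $O(d_1^{1/2})$. This proves \eqref{gain}, and it also justifies differentiation under the integral sign.

(b) Expand $\det(\partial)$ of a product by the Leibniz rule into products of complementary minors. By (F4), it suffices to show that for $\chi\in\cS(V_1)$ and every minor,
\begin{equation}\label{minor}
|\det X|\,|\det(\partial_{IJ})\chi|\lesssim(1+\|X\|)^CV_1 .
\end{equation}
We then take $\chi=|\det X|^{1/2}\varphi$. By invariance we may assume $X=\Delta\Sigma\Delta$, where $\Delta=\diag(d_1^{1/2},\dots,d_k^{1/2})$ and $\Sigma$ is a diagonal sign matrix.

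For small symmetric $H$, the implicit function theorem gives $\Sigma+H=\gamma\Sigma\gamma'$, with $\gamma$ upper triangular, smooth in $H$, and $\gamma(0)=I$. Then $X+\Delta H\Delta=gXg'$ with $g_{ab}=\gamma_{ab}(d_a/d_b)^{1/2}$. Since $d_a\le d_b$ for $a\le b$, the $H$-derivatives of $g$ are bounded uniformly in $X$. So all $H$-derivatives of $\chi(X+\Delta H\Delta)$ at $0$ are $O((1+\|X\|)^CV_1)$.

The minor in the variable $H$ equals $(\prod_{a\in I}d_a\prod_{b\in J}d_b)^{1/2}\det(\partial_{IJ})$. This prefactor is at least $|\det X|(1+\|X\|)^{-k}$, which proves \eqref{minor}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:exist}}\label{app:exist}

We first estimate the density of one singular value at one point.

\begin{proposition}\label{prop}
There are invariant statistics $W_{i,x}$, jointly measurable in $(x,Y)$, such that
\[
\E_MW_{i,x}=\rho_{i,M}(x)\qquad\text{for all }M\in\cM_{n-1}.
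\]
For $1\le p<6/5$, the moment $\E_0|W_{i,x}|^p$ is bounded for $x$ in compact subsets of $(0,\infty)$.
\end{proposition}

\begin{proof}
\emph{Construction.} Fix a smooth function $\eta$ that equals $1$ on $(-\infty,1/2]$ and $0$ on $[1,\infty)$. For $u>c$, $A\succ0$ and $X=A-u$, define
\begin{equation}\label{beta}
\beta(u,A)=w(A)\det(A)\,B(X)\,\eta\Big(\frac{u-c}{\delta(X)}\Big),\qquad
\omega=\frac{(-1)^{k+1}}{t_0}\Big(\cT\partial_u\beta-\frac14(\cT h+h\cT)\beta\Big),
\end{equation}
where $\partial_u$ is taken at fixed $A$. Put $\omega=0$ for $u\le c$. Both functions vanish for $u\ge c+1$. Set
\begin{equation}\label{W}
W_{i,x}=2x\,w(c)\sum_{j=1}^n\frac{\omega(\lambda_j,S_{(j)})}{w(\lambda_j)\,w(S_{(j)})\,|\det(S_{(j)}-\lambda_j)|}.
\end{equation}

\emph{Moments.} The cutoff in \eqref{beta} belongs to $\cS(\one(u-c\le\delta))$. The derivative $\partial_u$ does not act on $w(A)\det A$, and it acts as $-\cE$ on functions of $X$. By Lemma \ref{lem:bounds}(a) and the rules preceding it, each of $\partial_u\beta$, $h\beta$ and $\beta/\delta$ is $\det(A)^{\alpha+1}$ times an element of $\cS\big(e^{-\tr A/2}Q\delta^{-1}\one(u-c\le\delta)\big)$. Lemma \ref{lem:bounds}(b) and $|h|\lesssim1/\delta$ now give
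\begin{equation}\label{omega}
|\omega(u,A)|\lesssim w(A)(1+\|X\|)^C\,\frac{Q(X)}{\delta(X)}\,\one\big(0<u-c\le\delta(X)\big).
\end{equation}
By \eqref{weyl},
\[
\E_0|W_{i,x}|^p\lesssim\int_c^{c+1}\!\!\int_{A\succ0}|\omega|^p\big(w(A)|\det X|\big)^{1-p}\,dA\,du .
\]
Choose $\vartheta\in(0,1)$ with $5p/2<2+\vartheta$, and bound the indicator in \eqref{omega} by $(\delta/(u-c))^\vartheta$. Pass to the eigenvalues $x_j$ of $X$, labelled so that $|x_j|=d_j$. Their Vandermonde factor is at most $\prod_j(2d_j)^{j-1}$. The integrand is then at most a constant times
\[
(u-c)^{-\vartheta}\;d_1^{\,1+\vartheta-5p/2}\prod_{j\ge2}d_j^{\,j-5p/2}\;\prod_{j=1}^kw(u+x_j)(1+d_j)^C .
\]
For $p<6/5$, all the exponents of the $d_j$ exceed $-1$. The possible singularity of $w(u+x_j)$ is integrable and lies at distance at least $c$ from $x_j=0$. The integral is therefore finite, with the stated uniformity.

\emph{The identity on $\cP$.} Let $\Phi\in\cP$ and $H(u,A)=\Phi(u\oplus A)$. Put $I(u)=\int_{A\succ0}\beta\,\cT H\,dA$, so that $I(c+1)=0$. The Vandermonde bound shows that $Q$ is integrable against $e^{-\|X\|/4}\,dX$. Also $w(A)\det A$ is continuous, and $\cT H$ is a polynomial by (F3). Substituting $A=u+X$, dominated convergence and Lemma \ref{lem:inverse} give
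\[
I(c+)=t_0\int a(X)\,\Phi\big(c\oplus(c+X)\big)\,dX .
\]
For $u>c$, Lemma \ref{lem:transport} gives
\[
I'(u)=\int\Big((\partial_u\beta)\,\cT H-\frac14\,\beta\,(h\cT+\cT h)H\Big)\,dA=-t_0\int\omega H\,dA .
\]
The last step is an integration by parts, which we now justify. For fixed $u>c$, the function $\beta$ is supported in $\{d_1\ge u-c\}$, away from $\det X=0$, and it decays exponentially at infinity. To handle the boundary of $\{A\succ0\}$, replace its factor $\det(A)^{\alpha+1}$ by $\det(A)^s$. For large $\mathrm{Re}\,s$ there are no boundary terms. By (F4), both sides are holomorphic on $\mathrm{Re}\,s>0$, where $\det(A)^{s-1}$ is locally integrable. Hence the identity holds at $s=\alpha+1\ge1/2$.

Integrating over $u$ gives $\int a(X)\Phi(c\oplus(c+X))\,dX=\iint\omega H\,dA\,du$. By \eqref{weyl}, \eqref{mu} and \eqref{W}, this says
\begin{equation}\label{onP}
\E_0[W_{i,x}\Phi]=\int\Phi\,d\mu_{i,x}\qquad\text{for all }\Phi\in\cP .
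\end{equation}

\emph{Unbiasedness.} Let $\rank M\le k$. By invariance we may assume that the last column of $M$ is zero. The average of $\langle M,O_1Y\rangle^j$ over $O_1\in O(m)$ is a polynomial in $[S]_k$. Averaging also over right multiplication by $O(n)$ gives a function of the form \eqref{class}. Both $W_{i,x}\PP_0$ and $\mu_{i,x}$ are invariant, so by \eqref{onP} they assign the same integral to $\langle M,Y\rangle^j$ for every $j$. Both have all exponential moments, the first by H\"older's inequality. Summing the exponential series gives $\E_MW_{i,x}=\int L_M\,d\mu_{i,x}=\rho_{i,M}(x)$.
\end{proof}

Suppose first that the $\nu_i$ are carried by a compact subset of $(0,\infty)$. Take
\begin{equation}\label{Wsum}
W=\sum_{i=1}^n\int W_{i,x}\,\nu_i(dx).
\end{equation}
By Minkowski's inequality, $\E_0|W|^p<\infty$ for all $1\le p<6/5$. Since $L_M$ has moments of every order, H\"older's inequality gives the same under every $\PP_M$. Fubini's theorem and \eqref{formula} show that $D_f+W$ is unbiased on $\cM_{n-1}$.

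For the general case, write $\pi\sim\pi'$ if two signed measures have the same Laplace transform on $\cM_{n-1}$. Put $\|\pi\|_j=\int e^{j\|Y\|_F}d|\pi|$. Splitting the $\nu_i$ over dyadic intervals gives $\mu=\sum_{l\ge1}\mu^{(l)}$, with $\sum_l\|\mu^{(l)}\|_j<\infty$ for every $j$. By the case just treated, $\mu^{(l)}\sim\pi_l$ for an absolutely continuous invariant measure $\pi_l$ with all $\|\pi_l\|_j$ finite.

Let $\mathcal K_\epsilon$ average the image of a measure under $Y\mapsto e^{-s}Y$ over $s\in[0,\epsilon]$. This operator does not increase $\|\cdot\|_j$. It preserves $\sim$, because $\cM_{n-1}$ is a cone. Moreover, $\mathcal K_\epsilon\mu^{(l)}$ is absolutely continuous. Indeed, for fixed $\sigma_i>0$, the map from $s$ and the other singular values to $e^{-s}\sigma$ is a diffeomorphism onto its image.

Dilations act continuously on weighted $L^1$, so we can choose $\epsilon_l$ with $\|\pi_l-\mathcal K_{\epsilon_l}\pi_l\|_l\le2^{-l}$. The series
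\[
\pi=\sum_l\big(\mathcal K_{\epsilon_l}\mu^{(l)}+\pi_l-\mathcal K_{\epsilon_l}\pi_l\big)
\]
then converges in every norm $\|\cdot\|_j$. Its sum is invariant and absolutely continuous, and $\pi\sim\mu$. By \eqref{laplace}, $W=d\pi/d\PP_0$ has the required property. \qed

\subsection{A nonvanishing Wishart average}\label{app:wishart}

For $\mathrm{Im}\,z>0$ and a symmetric matrix $A$ with eigenvalues $a_j$, put $\det(z-A)^{-1/2}=\prod_j(z-a_j)^{-1/2}$, using the principal branch. We write $z=c+i0$ for the boundary value from above. Related averages for the Gaussian orthogonal ensemble are studied in \cite{fn}. We use the Gaussian integral representation that is standard in that literature.

\begin{lemma}\label{lem:nonzero}
Let $A$ be a standard $k\times k$ Wishart matrix with $N\ge k$ degrees of freedom. For every $c>0$,
\[
\E\big[\,|\det(c-A)|\,\det(c+i0-A)^{-1/2}\big]\ne0 .
\]
\end{lemma}

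\begin{proof}
The complex conjugate of this expectation is $\E[\det(c-A)\det(c+i0-A)^{-1/2}]$, so we study the latter.

A Wishart matrix with scale $\Sigma$ satisfies
\[
\E_\Sigma\det(c-A)=\sum_{j=0}^k(-1)^je_j(\Sigma)\,N(N-1)\cdots(N-j+1)\,c^{k-j},
\]
where $e_j$ is the $j$th elementary symmetric function of the eigenvalues. Let $P_k(c)$ be the value at $\Sigma=I$. It is a multiple of the Laguerre polynomial $L_k^{(N-k)}(c)$, so its zeros are simple.

Let $v$ be a unit vector and $t\ge0$. Tilting the Wishart density by $e^{-tv'Av/2}$ changes one eigenvalue of the scale to $(1+t)^{-1}$. Hence
\[
\E\big[\det(c-A)e^{-tv'Av/2}\big]=(1+t)^{-N/2-1}\Big(P_k(c)+\frac{tc}kP_k'(c)\Big).
\]
This identity extends analytically to $\mathrm{Re}\,t\ge0$. For $\mathrm{Im}\,z>0$, the function $\det(z-A)^{-1/2}$ is a constant multiple of $\int_{\R^k}e^{iv'(z-A)v/2}dv$. Polar coordinates now give
\begin{equation}\label{PF}
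\E\big[\det(c-A)\det(z-A)^{-1/2}\big]=P_k(c)F(z)+\frac{2c}kP_k'(c)F'(z),
\end{equation}
where, for a standard Wishart matrix $\tilde A$ with $N+2$ degrees of freedom,
\[
F(z)=\E\det(z-\tilde A)^{-1/2}=\mathrm{const}\cdot\int_0^\infty e^{isz/2}s^{k/2-1}(1+is)^{-N/2-1}ds .
\]
Integrating the $s$-derivative of $e^{isz/2}s^{k/2}(1+is)^{-N/2}$ yields
\[
2zF''+(z+k-N)F'+\tfrac k2F=0 .
\]
Thus $F$ extends analytically to $(0,\infty)$. There, its real and imaginary parts both solve this real equation.

We claim that these two solutions are linearly independent. For $z>0$, write $F(z)=\sum_{j=0}^k(-i)^jF_j(z)$. Here $F_j(z)$ is the expectation of $|\det(z-\tilde A)|^{-1/2}$ on the event that exactly $j$ eigenvalues exceed $z$. The eigenvalue density gives $F_j(z)=e^{-jz/2+O(\log z)}$ as $z\to\infty$. For the upper bound, bound the Vandermonde factor by a product of one-variable polynomials. For the lower bound, confine the eigenvalues to separated unit intervals at bounded distance from $1$ or from $z$. Therefore
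\[
\mathrm{Re}\,F(z)=e^{O(\log z)},\qquad-\mathrm{Im}\,F(z)=e^{-z/2+O(\log z)},
\]
which proves the claim.

The Wronskian of the two solutions is consequently nonzero at $c$. In other words, $F(c)$ and $F'(c)$ are linearly independent over $\R$. The real numbers $P_k(c)$ and $P_k'(c)$ are not both zero, so \eqref{PF} is nonzero at $z=c+i0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:lower}}\label{app:lower}

Let $T$ be unbiased on $\cM_1$, and put $c=x_0^2$. Apply \eqref{laplace} with $M=uv'$, where $v$ is a unit vector and $u$ ranges over $\R^m$. It shows that the image of $(T-D_f)\PP_0-\mu$ under $Y\mapsto Yv$ is zero.

For $\mathrm{Im}\,z>0$, consider the bounded function
\[
\Phi_z=\det(z-S)^{-1/2}=\int_{|v|=1}\big(z-|Yv|^2\big)^{-n/2}\,dv,
\]
where $dv$ is the uniform probability measure. The second equality is the usual Gaussian integral for large real $z$, and it extends analytically. It follows that
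\begin{equation}\label{test}
\E_0[T\Phi_z]=\E_0[D_f\Phi_z]+\int\Phi_z\,d\mu .
\end{equation}

\emph{Detecting the jump.} Put $\Lambda(s)=s^{1/2}\,\E_0[T\Phi_{c+is}]$ for $s>0$. Recall that $D_f=\sum_if'(\sigma_i)+\sum_if(\sigma_i)\partial_iJ/J$. The second sum contributes $O(s^{1/2})$ to $\Lambda(s)$, because $|f(\sigma_i)\partial_iJ|\,g_0\prod_j|c-\sigma_j^2|^{-1/2}$ is integrable.

Let $df$ denote the full derivative measure of $f$. By \eqref{mu}, the remaining terms of \eqref{test} contribute
\[
2c_1\int\frac{s^{1/2}}{(c+is-x^2)^{1/2}}\;x\,w(x^2)\Big[\int w(A)\,|\det(A-x^2)|\,\det(c+is-A)^{-1/2}dA\Big]df(x).
\]
The fraction has modulus at most one. As $s\downarrow0$, it tends to $e^{-i\pi/4}\one(x=x_0)$. The bracket is $O((1+x)^{2k})$, uniformly in $s$. Also $w(A)$ is proportional to the Wishart density with $m-1\ge k$ degrees of freedom. Dominated convergence, the jump of $f$ at $x_0$, and Lemma \ref{lem:nonzero} give $\Lambda(s)\to\Lambda_0\ne0$.

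Define $\Psi_\epsilon=\int_\epsilon^1s^{-1/2}\Phi_{c+is}\,ds$. As $\epsilon\downarrow0$,
\begin{equation}\label{big}
\E_0[T\Psi_\epsilon]=\int_\epsilon^1\Lambda(s)\,\frac{ds}s=(\Lambda_0+o(1))\log(1/\epsilon).
\end{equation}

\emph{The sixth moment of $\Psi_\epsilon$.} Now let $d_1\le\dots\le d_n$ be the ordered distances $|\lambda_j-c|$. We have $|\Phi_{c+is}|\le\prod_j\max(s,d_j)^{-1/2}$. Splitting the $s$-integral at $d_1$ and $d_2$ gives
\[
|\Psi_\epsilon|\lesssim\big(1+\log(d_2/d_1)\big)\prod_{j\ge2}\max(\epsilon,d_j)^{-1/2}.
\]
Fix any $M$. Then $L_M^{-5}\lesssim e^{\tr S/4}$, and the Vandermonde factor is at most $\prod_j(2d_j)^{j-1}$. Labelling the eigenvalues by their distance from $c$, we obtain
\[
\E_0\big[|\Psi_\epsilon|^6L_M^{-5}\big]\lesssim\int_{d_1\le\dots\le d_n}\big(1+\log(d_2/d_1)\big)^6\prod_{j\ge2}\frac{d_j^{\,j-1}}{\max(\epsilon,d_j)^3}\prod_{j=1}^n\lambda_j^\alpha e^{-\lambda_j/4}\,d\lambda .
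\]
Integration over the eigenvalue nearest to $c$ gives a factor $O(d_2)$. The second and, if $n\ge3$, the third eigenvalue then each carry a factor $d_j^2/\max(\epsilon,d_j)^3$, whose integral is $O(\log(1/\epsilon))$. The remaining integrals are bounded. The whole expression is thus $O(\log^2(1/\epsilon))$.

If $\E_M|T|^{6/5}$ were finite, H\"older's inequality would give
\[
|\E_0[T\Psi_\epsilon]|\le\big(\E_M|T|^{6/5}\big)^{5/6}\big(\E_0[|\Psi_\epsilon|^6L_M^{-5}]\big)^{1/6}=O\big(\log^{1/3}(1/\epsilon)\big).
\]
This contradicts \eqref{big}. \qed

\subsection{Proof of Corollaries \ref{cor:sharp} and \ref{cor:regression}}\label{app:cor}

For $P(x)=\theta x^q$, the function $s$ vanishes below a positive threshold and jumps there to $[2(1-q)\theta]^{1/(2-q)}$; see \cite[Section 3.1]{mw}. Above the threshold it solves $s+\theta qs^{q-1}=u$, so that $0\le s'\le(1-q/2)^{-1}$. Hence each $\nu_i$ is a single nonzero atom.

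Theorem \ref{thm:full} excludes $r=n$, and Theorem \ref{thm:lower} excludes $p\ge6/5$. For the converse, note that
\[
|D_f|\lesssim1+\sum_{i<j}\frac{\sigma_1^2}{\sigma_i^2-\sigma_j^2}.
\]
This has finite moments of every order below $2$, because $J$ contains each denominator as a factor. Theorem \ref{thm:exist} now proves Corollary \ref{cor:sharp}.

In the regression model, $U'Y$ follows \eqref{model} with mean $U'XM$. As $M$ ranges over the matrices of rank at most $r$, this mean ranges over all $r_X\times n$ matrices of rank at most $r$. The degrees of freedom of $U\hat M_f(U'Y)$ equal those of $\hat M_f(U'Y)$, as in \cite{mukherjee,mw}. This transfers the formula and the existence statements.

Finally, $U'Y$ is sufficient. Replacing $T$ by $\E[T\mid U'Y]$ preserves unbiasedness and does not increase any absolute moment of order $p\ge1$. This transfers the nonexistence statements and proves Corollary \ref{cor:regression}. \qed

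\end{document}
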